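\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\title{A first-moment proof of the scaling limit of Cannings trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng proved that the contour and height functions of inhomogeneous Cannings trees converge, after rescaling, to a time-changed Brownian motion conditioned on its local time profile. We give a short proof of their theorem, under a slightly weaker hypothesis. Tightness follows from one recursive inequality for the expected number of ancestors of a generation, together with a union bound. The finite-dimensional limit is read from a Markov chain with finitely many states.
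\end{abstract}

\section{Introduction}

In a Cannings model \cite{Can}, the generation sizes are deterministic and the offspring numbers within each generation are exchangeable. The genealogy of the whole population is a random ordered tree. Li, Wang and Zheng \cite{LWZ} found the scaling limit of this tree when the generation sizes follow a continuous profile.

Most of their proof is spent on tightness. In this paper we obtain tightness from first moments alone, and we also shorten the identification of the limit. No result proved in \cite{LWZ} is used. Apart from textbook facts on weak convergence, the only input is Aldous' construction of the limiting process \cite{Ald98}, which is needed to state the theorem.

\subsection{Setup and main results}

\subsubsection*{Inhomogeneous Cannings model}
For each $n$, fix an integer $h_n$ and generation sizes $q_n(s)$, $s\ge1$, which are positive integers for $s<h_n$ and vanish for $s\ge h_n$. Let $\nu^{n,s}=(\nu^{n,s}_1,\dots,\nu^{n,s}_{q_n(s)})$, $1\le s<h_n$, be independent random vectors of non-negative integers, each exchangeable, with $\sum_j\nu_j^{n,s}=q_n(s+1)$. The \emph{Cannings tree} $\T^n$ is the ordered tree whose root has $q_n(1)$ children and in which the $j$-th vertex from the left in generation $s$ has $\nu^{n,s}_j$ children. Put $\sigma_n(s)^2=\operatorname{Var}(\nu_1^{n,s})$.

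The height function $H_i(\T^n)$ is the generation of the $i$-th vertex in lexicographic order, the root having index $0$. The contour function $C_t(\T^n)$ is the height at time $t$ of a particle that walks around the tree from left to right at unit speed, crossing every edge twice. Both are extended by $0$.

\subsubsection*{Brownian motion conditioned on local time profile}
For $\lambda:[0,\infty)\to[0,\infty)$, write $h(\lambda)=\inf\{x>0:\lambda(x)=0\}$ and $I(\lambda)=\int_0^\infty\lambda$. We call $\lambda$ a \emph{continuous profile} if $h(\lambda)<\infty$ and $\lambda$ is continuous on $[0,h(\lambda))$, has a finite left limit at $h(\lambda)$, and vanishes on $[h(\lambda),\infty)$. We denote by $(W^\lambda_t)_{0\le t\le I(\lambda)}$ reflected Brownian motion conditioned to have local time profile $\lambda$. As in \cite{LWZ}, we use Aldous' version of this process, which is described in Section~\ref{sec:limit}.

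\subsubsection*{Convergence assumptions and results}
Call a generation $s$ \emph{$\delta$-interior} if $\delta n\le s\le h_n-\delta n$. We write $(m)_k$ for the falling factorial.

\begin{itemize}
\item[(H1)] There are continuous profiles $\ell,\sigma$ with $h(\ell)=h(\sigma)=:h$ such that:
\begin{itemize}
\item[(i)] $h_n/n\to h$, and $q_n(\lfloor n\,\cdot\rfloor)/n\to\ell$ and $\sigma_n(\lfloor n\,\cdot\rfloor)\to\sigma$ locally uniformly on $(0,h)$;
\item[(ii)] $\sup_n n^{-2}\sum_{s\text{ not $\delta$-interior}}q_n(s)\to0$ as $\delta\to0$;
\item[(iii)] $\ell/\sigma^2$ has finite limits at $0$ and at $h$.
\end{itemize}
\item[(H2)] For every $\delta>0$ there is a sequence $L_n$ with $L_n/\log n\to\infty$ such that
\begin{align}
&\liminf_{n\to\infty}\ \inf_{s\ \delta\text{-interior}}\E\big[(\nu_1^{n,s})_2\,\one\{\nu_1^{n,s}\le n/L_n\}\big]>0,\tag{H2a}\label{H2a}\\
&\lim_{n\to\infty}\ \sup_{s\ \delta\text{-interior}}n^{-1}\E\big[(\nu_1^{n,s})^3\big]=0.\tag{H2b}\label{H2b}
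\end{align}
\end{itemize}
By (iii), the function $4\ell/\sigma^2$ on $(0,h)$ extends to a continuous profile $\ell^\sigma$ with $h(\ell^\sigma)=h$.

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}, and let $\alpha(t)=\frac14\int_0^t\sigma(W^{\ell^\sigma}_u)^2\dd u$. Then
\[
\Big(\big(n^{-1}C_{\lfloor2n^2t\rfloor}(\T^n)\big)_{t\ge0},\ \big(n^{-1}H_{\lfloor n^2t\rfloor}(\T^n)\big)_{t\ge0}\Big)
\tod
\Big(\big(W^{\ell^\sigma}_{\alpha^{-1}(t)}\big)_{t\ge0},\ \big(W^{\ell^\sigma}_{\alpha^{-1}(t)}\big)_{t\ge0}\Big)
\]
in $D[0,\infty)^2$, where the limit is extended by $0$ after its lifetime.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LWZ} is the case $L_n=(\log n)^{1+\varepsilon}$, with $\varepsilon>0$ depending on $\delta$. The example in \cite[Appendix A]{LWZ} shows that $L_n=(\log n)^{a}$ with $a<1$ would not suffice.
\end{remark}

\subsection{Related works}

\subsubsection*{Trees with a prescribed profile}
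The theorem is due to \cite{LWZ}, and we keep the overall plan of that paper: coming down from infinity, a lower bound on the size of subtrees, and convergence of sampled subtrees. There, the first step treats three ranges of the number of lineages separately, using variance estimates and hypergeometric tail bounds. The second is a second-moment argument, conditioned on a stretch of generations without mergers. The third uses a local limit estimate and a coupling. We replace all three arguments.

Blanc-Renaudie and Kammerer \cite{BK}, building on \cite{BBKK}, study trees in which every vertex has a prescribed degree and height. They prove convergence as measured metric spaces, which does not record the planar order. Their tightness hypothesis involves a quantity comparable to $p_r$ in Section~\ref{sec:prob}, and they too estimate the expected loss of lineages.

\subsubsection*{Coalescent theory}
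The one-generation estimate in Lemma~\ref{lem:prob}(b) is the classical computation behind convergence to Kingman's coalescent \cite{Kin,Moh}. Controlling the descent from infinity by the expected rate of loss of lineages is Schweinsberg's idea \cite{Sch}; the associated differential equation is studied by Berestycki, Berestycki and Limic \cite{BBL}. Theorem~\ref{thm:CDFI} is a finite-population version of this idea, applied directly to expectations.

\subsubsection*{Long thin clusters}
For the size bound we stop at the first thin generation and take a union bound over its members. We borrow this device from the work of Nachmias and Peres on critical percolation \cite[Proposition 5.5]{NP}. Their argument uses independence of the edges, and exchangeability turns out to be enough here.

\subsubsection*{Encoding functions}
The conditioned Brownian motion was constructed by Warren and Yor \cite{WY} and by Aldous \cite{Ald98}; see also \cite{War}. Recovering a contour function from uniform samples is Aldous' method \cite[Theorem 20]{Ald93}, of which we prove the short version that we need. The last step uses the relation between height and contour functions from \cite{MM}, as does \cite{LWZ}.

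\subsection{Proof outline}

Let $\mu_s$ be the expected number of ancestors in generation $s$ of some fixed later generation. Revealing the lineages one at a time gives, as long as $\mu_{s+1}\ge2$,
\[
\mu_{s+1}-\mu_s\ \ge\ \frac cn\,\mu_{s+1}\min(\mu_{s+1},L_n).
\]
Since $L_n\gg\log n$, this brings the mean down from order $n$ to order $1$ within $\delta n$ generations.

By exchangeability, the same bound says that the family of a given vertex survives $\delta n$ generations with probability $O(1/n)$. A family that has shrunk to $\gamma n$ members therefore survives that long with probability $O(\gamma)$. It follows that, with high probability, every subtree of height of order $n$ has order $n^2$ vertices. So the contour has no tall peak between consecutive points of a large uniform sample.

It remains to identify the law of the sample. We record each ancestral lineage as a word, listing the sampled descendants from left to right. The set of words is a finite Markov chain that carries both the genealogy and the planar order, and its limit is found by multiplying transition matrices.

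\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the exchangeability lemma and the description of the limit. Section~\ref{sec:coal} bounds the expected number of ancestors, and Section~\ref{sec:tight} deduces tightness. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

If $h=0$, then $h_n=o(n)$ and Theorem~\ref{main} is trivial, so we assume $h>0$. We usually drop the index $n$ from $q_n$ and $\nu^{n,s}$. Once $\delta$ is fixed, $c$ and $K$ denote positive constants that may change from line to line and depend only on $\delta$ and the sequence of models. Estimates involving them hold for all large $n$.

Put $I=I(\ell)$ and $\kappa=\sigma^2/\ell$ on $(0,h)$, and let $N_n=\sum_{s\ge1}q(s)$ be the number of edges of $\T^n$. By (H1),
\begin{gather}
cn\le q(s)\le Kn\quad\text{for $\delta$-interior $s$},\label{eq:bulk}\\
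\frac{N_n}{n^2}\to I,\qquad \frac1{N_n}\sum_{s\ge1}q(s)\,\delta_{s/n}\to\frac{\ell(x)}{I}\dd x\quad\text{weakly}.\label{eq:mass}
\end{gather}

\subsection{Cannings tree}

We write $|v|$ for the generation of a vertex $v$, and $v\wedge w$ for the most recent common ancestor of $v$ and $w$. A vertex counts among its own descendants. Vertices of a given generation are identified by their ranks from left to right.

We allow the tree to carry $k\ge0$ marks. Fix generations $1\le a_1,\dots,a_k<h_n$, and put the mark $i$ on the vertex of rank $J_i$ in generation $a_i$. The $J_i$ are uniform, independent, and independent of the tree. Let $\F_s$ be generated by $\nu^1,\dots,\nu^{s-1}$ and the $J_i$ with $a_i<s$. It determines the tree up to generation $s$.

\begin{lemma}\label{lem:exch}
The sequence of marked subtrees rooted at the $q(s)$ vertices of generation $s$ is exchangeable and independent of $\F_s$.
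\end{lemma}

\begin{proof}
This marked forest determines, and is determined by, $(\nu^r)_{r\ge s}$ and $(J_i)_{i:\,a_i\ge s}$. This gives the independence. It also shows that a forest $\mathsf f$ with the right generation sizes, and with its marks in the right generations, has probability
\[
\prod_{s\le r<h_n}\p\big(\nu^r=\nu^r(\mathsf f)\big)\prod_{i:\,a_i\ge s}\frac1{q(a_i)},
\]
where $\nu^r(\mathsf f)$ lists its offspring numbers in generation $r$. Permuting the trees of $\mathsf f$ only permutes the entries of each $\nu^r(\mathsf f)$, so it does not change this probability.
\end{proof}

\subsection{Conditioned Brownian motion and its subtree distribution}\label{sec:limit}

Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of everything else. Given $k$, let $t_1<\dots<t_k$ be the order statistics of $U_1,\dots,U_k$, and put $t_0=0$ and $t_{k+1}=1$. For a continuous $f\ge0$ on $[0,1]$ with $f(0)=f(1)=0$, the ordered subtree spanned by the sample is encoded by
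\[
\Sigma_k(f)=\Big(f(t_1),\ \min_{[t_1,t_2]}f,\ f(t_2),\ \dots,\ \min_{[t_{k-1},t_k]}f,\ f(t_k)\Big).
\]

\begin{definition}[Ordered coalescent]\label{def:coal}
Fix a continuous rate $\beta>0$ on $(0,h)$ and distinct heights $x_1,\dots,x_k\in(0,h)$. The state $\Pi(y)$ is a set of words in the letters $1,\dots,k$. It starts empty and evolves as $y$ decreases from $h$ to $0$.
\begin{itemize}
\item At $y=x_i$, the one-letter word $i$ is added.
\item Each ordered pair of distinct words is replaced by its concatenation at rate $\beta(y)/2$.
\item At $y=0$, the remaining words are concatenated in uniform random order.
\end{itemize}
Let $i_1\cdots i_k$ be the final word, and let $b(i,j)$ be the height at which the letters $i$ and $j$ come together. The \emph{output} is the vector
\[
\big(x_{i_1},\ b(i_1,i_2),\ x_{i_2},\ \dots,\ b(i_{k-1},i_k),\ x_{i_k}\big).
\]
We write $\mathcal L_k(\rho,\beta)$ for its law when the $x_i$ are independent with density $\rho$.
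\end{definition}

In other words, each pair of clusters merges at rate $\beta$, and left and right are assigned at random.

\begin{theorem}[{Aldous \cite[Construction 1 and Section 4]{Ald98}}]\label{thm:aldous}
Let $\lambda$ be a continuous profile with $h(\lambda)=h$. The process $W^\lambda$ is continuous and non-negative on $[0,I(\lambda)]$, vanishes at both ends, and has occupation measure $\lambda(x)\dd x$. For every $k$, the vector $\Sigma_k\big(W^\lambda_{I(\lambda)\,\cdot}\big)$ has law $\mathcal L_k\big(\lambda/I(\lambda),\,4/\lambda\big)$.
\end{theorem}

Aldous normalizes $I(\lambda)=1$, and the general case is defined by Brownian scaling. This is the version of $W^\lambda$ for which the theorem of \cite{LWZ} is stated.

\begin{lemma}\label{lem:time}
The function $\alpha$ is almost surely an increasing homeomorphism from $[0,I(\ell^\sigma)]$ onto $[0,I]$. If $g(t)=W^{\ell^\sigma}_{\alpha^{-1}(It)}$ for $t\in[0,1]$, then $\Sigma_k(g)$ has law $\mathcal L_k(\ell/I,\kappa)$.
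\end{lemma}

\begin{proof}
Write $\lambda=\ell^\sigma$ and $W=W^\lambda$. The occupation measure of $W$ is carried by $(0,h)$, where $\sigma>0$, so $\alpha$ is strictly increasing. Its final value is $\frac14\int\sigma^2\lambda=I$.

Given $W$, the times $\alpha^{-1}(IU_i)$ are independent with density $\sigma(W_u)^2/(4I)$ on $[0,I(\lambda)]$. Hence the law of $\Sigma_k(g)$ is $\mathcal L_k(\lambda/I(\lambda),4/\lambda)$ weighted by $\prod_i\big(I(\lambda)\sigma(x_i)^2/(4I)\big)$. This weight depends only on the heights $x_i$. It changes their density to $\lambda\sigma^2/(4I)=\ell/I$ and does not affect the merger rate $4/\lambda=\kappa$.
\end{proof}

Our aim is to show that $g$ is the limit of the rescaled contour function
\[
g_n(t)=n^{-1}C_{2N_nt}(\T^n),\qquad t\in[0,1].
\]

\section{Coalescent process}\label{sec:coal}

Throughout this section $\delta>0$ is fixed and (H1) is assumed.

\subsection{Coalescent probability}\label{sec:prob}

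Let $s$ and $s+1$ be $\delta$-interior, and write $Q=q(s+1)$ and $\nu=\nu^s$. Let $w_1,\dots,w_Q$ be the vertices of generation $s+1$ in an independent uniform order. For $0\le r<Q$, set
\[
p_r=\p(w_{r+1}\text{ has a sibling among }w_1,\dots,w_r).
\]
This is also the probability that $w_1$ has a sibling among $w_2,\dots,w_{r+1}$, so it is non-decreasing in $r$.

\begin{lemma}\label{lem:prob}
The following hold uniformly in $s$.
\begin{itemize}
\item[\textup{(a)}] Under \eqref{H2a}, $p_r\ge cr/n$ whenever $r\le L_n$ and $r<Q$.
\item[\textup{(b)}] Under \eqref{H2b}, for fixed $m$, a given pair among $w_1,\dots,w_m$ are siblings with probability $\kappa(s/n)/n+o(1/n)$. The probability that there is more than one pair of siblings among them is $o(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\nu$, the vertex $w_{r+1}$ is a child of the $j$-th parent with probability $\nu_j/Q$. In that case $w_1,\dots,w_r$, which are drawn without replacement, miss its $\nu_j-1$ siblings with probability at most $e^{-z_j}$, where $z_j=r(\nu_j-1)/Q$. If $1\le\nu_j\le n/L_n$, then $z_j\le n/Q\le K$, so $1-e^{-z_j}\ge cz_j$. By \eqref{eq:bulk} and \eqref{H2a},
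\[
p_r\ \ge\ c\,\frac{r\,q(s)}{Q^2}\,\E\big[(\nu_1)_2\one\{\nu_1\le n/L_n\}\big]\ \ge\ \frac{cr}{n}.
\]

(b) A given pair are siblings with probability $q(s)\E[(\nu_1)_2]/(Q)_2$. Since $\E[\nu_1]=Q/q(s)=1+o(1)$, we have $\E[(\nu_1)_2]=\sigma(s/n)^2+o(1)$, which gives the first claim.

Two given overlapping pairs are both pairs of siblings with probability at most $\E[\sum_j\nu_j^3]/(Q)_3$. For two disjoint pairs the probability is at most $\E[(\sum_j\nu_j^2)^2]/(Q)_4$, and $(\sum_j\nu_j^2)^2\le Q\sum_j\nu_j^3$ by the Cauchy--Schwarz inequality. Both bounds are $O(n^{-2}\E[\nu_1^3])=o(1/n)$.
\end{proof}

\subsection{Coming-down-from-infinity property}

For $s\le t$, let $X_{s,t}$ be the number of vertices of generation $s$ that have a descendant in generation $t$.

\begin{theorem}\label{thm:CDFI}
Assume \textup{(H1)} and \eqref{H2a}. Then $\E[X_{b,t}]\le K$ for all large $n$ and all $\delta$-interior $b,t$ with $t-b\ge\delta n$.
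\end{theorem}

\begin{proof}
Put $\mu_s=\E[X_{s,t}]$, which is non-decreasing in $s$, and let $b\le s<t$. By Lemma~\ref{lem:exch}, given $X_{s+1,t}=m$, the $m$ ancestors in generation $s+1$ form a uniform subset independent of $\nu^s$. We may therefore take them to be $w_1,\dots,w_m$. One lineage is lost for each $w_i$ that has a sibling earlier in this list. Hence, for every $0\le r<Q$,
\[
\E\big[X_{s+1,t}-X_{s,t}\,\big|\,X_{s+1,t}=m\big]=\sum_{i=0}^{m-1}p_i\ \ge\ (m-r)\,p_r.
\]
The inequality follows from monotonicity of $p_i$ if $m>r$, and is trivial otherwise. Its right-hand side is affine in $m$, so
\[
\mu_{s+1}-\mu_s\ge(\mu_{s+1}-r)\,p_r.
\]

We may suppose that $\mu_b\ge2$ and $L_n\ge2$. Choose $r=\lfloor\frac12\min(\mu_{s+1},L_n)\rfloor$, which is at least $\frac14\min(\mu_{s+1},L_n)$. Lemma~\ref{lem:prob}(a) gives
\[
\frac cn\ \le\ \frac{\mu_{s+1}-\mu_s}{\mu_{s+1}\min(\mu_{s+1},L_n)}\ \le\ \int_{\mu_s}^{\mu_{s+1}}\Big(\frac1{u^2}+\frac1{L_nu}\Big)\dd u.
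\]
Summing over $b\le s<t$ and using $\mu_t=q(t)\le Kn$, we obtain
\[
c\delta\ \le\ \frac1{\mu_b}+\frac{\log(Kn)}{L_n}.
\]
The last term tends to $0$, so $\mu_b\le2/(c\delta)$ for large $n$.
\end{proof}

\section{Tightness}\label{sec:tight}

The height of the tallest peak that the sample misses is measured by
\[
\Delta(n,k)=\max_{0\le i\le k}\Big(\max_{[t_i,t_{i+1}]}g_n-\max\big(g_n(t_i),g_n(t_{i+1})\big)\Big).
\]

\begin{theorem}\label{thm:tight}
Assume \textup{(H1)} and \eqref{H2a}. For every $\eta>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\p\big(\Delta(n,k)>\eta\big)=0.
\]
\end{theorem}

The theorem rests on the fact that tall subtrees are large.

\begin{proposition}\label{prop:size}
Assume \textup{(H1)} and \eqref{H2a}. Fix $\delta>0$ and put $d=\lceil\delta n\rceil$. For all large $n$ and all $\gamma>0$, with probability at least $1-K\gamma$, every vertex $u$ with a descendant in generation $|u|+5d$ is the root of a subtree with more than $\gamma n^2$ edges.
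\end{proposition}

\subsection{Proof of Theorem \ref{thm:tight} assuming Proposition \ref{prop:size}}

Take $\delta=\eta/6$, so that $5d\le\eta n$ for large $n$, and let $G_k=\max_i(t_{i+1}-t_i)$. Suppose that $\Delta(n,k)>\eta$. Then some vertex $w$, visited during some interval $(t_i,t_{i+1})$, has an ancestor $u$ with
\[
|u|=|w|-5d>n\max\big(g_n(t_i),g_n(t_{i+1})\big).
\]
The contour explores the subtree rooted at $u$ during a single time interval, on which $g_n\ge|u|/n$. That interval contains the visit to $w$ but neither $t_i$ nor $t_{i+1}$. Its length is thus at most $G_k$, and the subtree has at most $N_nG_k$ edges. By Proposition~\ref{prop:size} and \eqref{eq:mass},
\[
\limsup_{n\to\infty}\p\big(\Delta(n,k)>\eta\big)\le K\gamma+\p(IG_k\ge\gamma).
\]
Let $k\to\infty$ and then $\gamma\to0$.\qed

\subsection{Proof of Proposition \ref{prop:size}}

Let $b$ be a positive multiple of $d$ with $b+4d\le h_n$. The generations from $b$ to $b+3d$ are then $\delta$-interior. For a vertex $v$ of generation $b$, let $Z_s(v)$ be its number of descendants in generation $s$. Call $v$ \emph{tall} if $Z_{b+3d}(v)>0$.

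Let $b+d<s\le b+2d$. By Lemma~\ref{lem:exch}, given $\F_s$, each vertex of generation $s$ has a descendant in generation $b+3d$ with probability $\E[X_{s,b+3d}]/q(s)$. By Theorem~\ref{thm:CDFI} this is at most $K/n$. A union bound gives
\begin{equation}\label{eq:survive}
\p(v\text{ is tall}\mid\F_s)\le KZ_s(v)/n.
\end{equation}
Let $T(v)$ be the first $s\in(b+d,b+2d]$ with $Z_s(v)\le\gamma n/\delta$, and let $T(v)=\infty$ if there is none. Since $\{T(v)=s\}\in\F_s$, and $Z_s(v)=0$ whenever $Z_{b+d}(v)=0$, we get from \eqref{eq:survive} that
\[
\p\big(v\text{ is tall},\,T(v)<\infty\big)\le\frac Kn\sum_s\E\big[Z_s(v)\one\{T(v)=s\}\big]\le K\gamma\,\p\big(Z_{b+d}(v)>0\big).
\]
Summed over $v$, the right-hand side equals $K\gamma\,\E[X_{b,b+d}]$. This is at most $K\gamma$, by Theorem~\ref{thm:CDFI} again. There are at most $h_n/d\le K$ values of $b$. So, outside an event of probability at most $K\gamma$, every tall vertex has more than $\gamma n/\delta$ descendants in each of $d$ later generations, and its subtree has more than $\gamma n^2$ edges.

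Finally, let $u$ have a descendant $w$ with $|w|=|u|+5d$, and let $b$ be the least multiple of $d$ exceeding $|u|$. Then $b+4d\le|w|<h_n$. The ancestor of $w$ in generation $b$ is tall, and its subtree is contained in that of $u$.\qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Finite-dimensional convergence}

\begin{proposition}\label{prop:fdd}
Assume \textup{(H1)} and \eqref{H2b}. Then $\Sigma_k(g_n)\tod\Sigma_k(g)$ for every $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: sampling vertices.}
Let $V_i$ be the upper endpoint of the edge that the contour is crossing at time $2N_nU_i$. Given the tree, the $V_i$ are independent uniform non-root vertices. So their generations $a_i$ are independent with law $q(\cdot)/N_n$, and given these, the $V_i$ are marks as in Lemma~\ref{lem:exch}.

With probability at least $1-k^2h_n/N_n\to1$, no $V_i$ is a descendant of another. On this event the lexicographic order of the $V_i$ is the order of the $U_i$, we have $|g_n(U_i)-a_i/n|\le1/n$, and the minimum of $g_n$ between $U_i$ and $U_j$ is $|V_i\wedge V_j|/n$. It therefore suffices to treat the vector
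\begin{equation}\label{eq:vector}
n^{-1}\big(|V_{i_1}|,\ |V_{i_1}\wedge V_{i_2}|,\ |V_{i_2}|,\ \dots,\ |V_{i_k}|\big),
\end{equation}
where $i_1\cdots i_k$ lists the marks in lexicographic order, with ties broken by index.

By \eqref{eq:mass}, the $a_i/n$ converge in law to independent variables with density $\ell/I$. By Skorokhod representation and dominated convergence, we may condition on the $a_i$ and assume that $a_i/n\to x_i$, for distinct $x_1,\dots,x_k\in(0,h)$. In view of Lemma~\ref{lem:time}, we must show that \eqref{eq:vector} converges in law to the output of the ordered coalescent $\Pi$ with these heights and rate $\kappa$.

\smallskip
\emph{Step 2: the chain of words.}
To each vertex of generation $s$ that has a marked descendant, attach the word listing the marks in its subtree in lexicographic order. Let $\Pi^n_s$ be the unordered set of these words. Permuting the subtrees rooted in generation $s$ does not change $(\Pi^n_r)_{r\ge s}$. So Lemma~\ref{lem:exch} gives:
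\begin{quote}
$(*)$ Given $(\Pi^n_r)_{r\ge s}$, the words of $\Pi^n_s$ sit at a uniform tuple of distinct ranks, independent of $\F_s$.
\end{quote}
In passing from generation $s+1$ to generation $s$, the words of siblings are concatenated from left to right, and the letter $i$ is inserted if $s=a_i$. By $(*)$, the process $\Pi^n_s$ is thus a Markov chain as $s$ decreases. Its state space is finite and does not depend on $n$, and it is empty for $s>\max_ia_i$.

Let $A$ be the generator that concatenates each ordered pair of distinct words at rate $1/2$. When exactly one pair of words belongs to siblings, its two orders are equally likely by $(*)$. Hence, by Lemma~\ref{lem:prob}(b), the transition matrix at a step $s\notin\{a_1,\dots,a_k\}$ is
\[
\mathrm{Id}+\frac{\kappa(s/n)}nA+o(1/n)=\exp\Big(\frac{\kappa(s/n)}nA\Big)+o(1/n),
\]
uniformly for $s/n$ in compact subsets of $(0,h)$. At the step $s=a_i$, with probability $1-O(1/n)$, no two words merge and $V_i$ is the ancestor of no other mark. The step then just adds the one-letter word $i$.

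In a product of stochastic matrices, errors in the maximum row-sum norm at most add up. So the product over a stretch from about $ny$ down to about $ny'$ containing no $a_i$ converges to $\exp\big(A\int_{y'}^y\kappa\big)$. Consequently, for every finite set $Y\subset(0,h)\setminus\{x_1,\dots,x_k\}$,
\begin{equation}\label{eq:states}
\big(\Pi^n_{\lceil ny\rceil}\big)_{y\in Y}\tod\big(\Pi(y)\big)_{y\in Y}.
\end{equation}

\smallskip
\emph{Step 3: order and branch points.}
Take $Y$ with $y_0:=\min Y<\min_ix_i$. The word $i_1\cdots i_k$ is the left-to-right concatenation of the words of $\Pi^n_{\lceil ny_0\rceil}$. By $(*)$, given the states in \eqref{eq:states}, these words are arranged in uniform order. The same holds for the final word of $\Pi$, because the dynamics below $y_0$ treats the words of $\Pi(y_0)$ symmetrically. So \eqref{eq:states} holds jointly with the final word.

Moreover, $|V_i\wedge V_j|\ge s$ exactly when $i$ and $j$ lie in a common word of $\Pi^n_s$, and the same relation holds between $b(i,j)$ and $\Pi$. If $Y$ cuts $[0,h]$ into intervals of length at most $\eta$, the states in \eqref{eq:states} therefore determine all rescaled branch heights to within $\eta+o(1)$. Letting $\eta\to0$ completes the proof.
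\end{proof}

\subsection{Convergence of the contour function}

For $f$ as in Section~\ref{sec:limit}, let $S_kf$ be the piecewise linear function with value $f(t_i)$ at $i/(k+1)$ for $0\le i\le k+1$, and let
\[
R_kf=\max_{0\le i\le k}\Big(\max\big(f(t_i),f(t_{i+1})\big)-\min_{[t_i,t_{i+1}]}f\Big).
\]
The first and last minima are $0$, so $S_kf$ and $R_kf$ are continuous functions of $\Sigma_k(f)$. Proposition~\ref{prop:fdd} gives $S_kg_n\tod S_kg$ and $R_kg_n\tod R_kg$ as $n\to\infty$.

Let $\phi_k$ be the piecewise linear homeomorphism of $[0,1]$ that sends $i/(k+1)$ to $t_i$. As $k\to\infty$, we have $\|\phi_k-\mathrm{id}\|_\infty\to0$ almost surely, by the Glivenko--Cantelli theorem. Since $g$ is continuous, also $R_kg\to0$ and $S_kg\to g$ uniformly.

On $[\frac i{k+1},\frac{i+1}{k+1}]$, both $g_n\circ\phi_k$ and $S_kg_n$ take their values in $g_n([t_i,t_{i+1}])$, an interval of length at most $R_kg_n+\Delta(n,k)$. The Skorokhod distance therefore satisfies
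\[
d_{\mathrm S}(g_n,S_kg_n)\le\|\phi_k-\mathrm{id}\|_\infty+R_kg_n+\Delta(n,k).
\]
Together with Theorem~\ref{thm:tight}, this yields
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\p\big(d_{\mathrm S}(g_n,S_kg_n)>\eta\big)=0\qquad\text{for every }\eta>0.
\]
This estimate and the convergences $S_kg_n\tod S_kg\to g$ are the hypotheses of the approximation theorem \cite[Theorem 3.2]{Bil}, which gives $g_n\tod g$ in $D[0,1]$. On continuous functions the Skorokhod and uniform topologies agree. Hence
\begin{equation}\label{eq:contour}
g_n\tod g\qquad\text{in }C[0,1].
\end{equation}

\subsection{Joint convergence of height and contour functions}

Extend $g_n$ and $g$ by $0$, and write $H_i=H_i(\T^n)$. When the contour first reaches the $i$-th vertex, it has made $i$ steps up and $i-H_i$ steps down. Thus $H_i=C_{2i-H_i}(\T^n)$, and this remains true for $i>N_n$, where both sides vanish. With $i=\lfloor n^2t\rfloor$, we get
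\[
\frac{C_{\lfloor2n^2t\rfloor}(\T^n)}n=g_n\Big(\frac{\lfloor2n^2t\rfloor}{2N_n}\Big),\qquad
\frac{H_{\lfloor n^2t\rfloor}(\T^n)}n=g_n\Big(\frac{2i-H_i}{2N_n}\Big).
\]
Since $N_n/n^2\to I$ and $0\le H_i\le h_n=O(n)$, both arguments of $g_n$ converge to $t/I$, uniformly for $t$ in compact sets. By \eqref{eq:contour}, the $g_n$ are equicontinuous in probability. So both processes differ from $g_n(t/I)$ by a term that tends to $0$ in probability, locally uniformly in $t$. They therefore converge jointly in law to two copies of the same path $g(t/I)=W^{\ell^\sigma}_{\alpha^{-1}(t)}$. This proves Theorem~\ref{main}.\qed

\end{document}
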